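\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\be}{\beta}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\CH}{{\rm CH}}
\newcommand{\CK}{{\rm CK}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cyc}{{\rm cyc}}
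\newcommand{\vir}{{\rm vir}}
\newcommand{\Ext}{{\mathcal E}xt}
\newcommand{\into}{\hookrightarrow}
\newcommand{\simto}{\buildrel\sim\over\longrightarrow}
\begin{document}
\title{Integral Hirzebruch Classes of Mixed Hodge Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We lift the Hirzebruch class transformation of mixed Hodge modules to
connective $K$-homology, without denominators. The lift commutes with
projective direct images and with nearby cycles. It specializes both to
the motivic Chern class and to MacPherson's Chern class in the integral
Chow group, and it is strictly finer than the two together. On the
Grothendieck group of varieties over a base, its kernel is generated by
the differences of nearby fibers. Hence the Hirzebruch class is the
universal characteristic class compatible with degenerations. We also
obtain integral Hirzebruch-Milnor classes of complete intersections, and
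a Wu formula for the Chern classes of singular varieties.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Hirzebruch's class $T_y$ of a complex manifold contains the Chern class,
the Todd class and the $L$-class as its values at $y=-1,0,1$, see [Hi].
Brasselet, Sch\"urmann and Yokura [BSY] extended it to singular varieties
and to mixed Hodge modules, in answer to MacPherson's request for a
unified theory of characteristic classes. Their construction has two
steps. The graded pieces of the de Rham complex of a mixed Hodge module
$\M$ on $X$ first give the motivic Chern class
$$\DR_y[\M]:=\sum_p\bigl[\Gr^F_p\DR(\M)\bigr](-y)^{-p}\in K_0(X)[y,y^{-1}],$$
where $K_0(X)$ is the Grothendieck group of coherent sheaves. One then
applies the Todd transformation of [BFM], and divides the component of
dimension $k$ by $(1+y)^k$. The result $T_{y*}(\M)$ has no pole at $y=-1$,
and its value there is MacPherson's Chern class [Ma] with rational
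coefficients, see [Sch1], Prop.~5.21.
\sk
So the unification takes place only over $\Q$, although the Chern class
and $\DR_y$ are both integral. The same loss occurs in the theory of
Hirzebruch-Milnor classes of Maxim, Saito and Sch\"urmann [MSS]. They
note after their Corollary~1 that its integral version needs a separate
argument. Their theory rests on the fact that $T_{y*}$ turns nearby cycles
into Gysin morphisms [Sch2]. This suggests two questions. Is there a single
integral class behind $\DR_y$ and MacPherson's class? And are there any
other characteristic classes which are compatible with nearby cycles?
We answer both.
\sk
The target is the connective $K$-homology $\CK_*(X)$ of [Ca], [DaL].
It is a graded module over $\Z[\be]$ with $\deg\be=1$, and has natural
morphisms
$$\theta:\CK_*(X)\to K_0(X)[\be,\be^{-1}],\qquad
\rho:\CK_*(X)\to\CH_*(X),$$
given by inverting $\be$ and by setting $\be=0$. We put
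$$y:=\be-1.$$
We write $c_*(\M)=\sum_kc_k(\M)\in\CH_*(X)$ for MacPherson's class of the
constructible function $x\mapsto\sum_i(-1)^i\dim\Hc^i(\M)_x$, where the
stalks are those of the underlying $\Q$-complex. For a virtual vector
bundle $V$, set $c_{-y}(V):=\sum_i(-y)^ic_i(V)$, using the Chern classes of
$\CK_*$.
\ms\nin
{\bf Theorem~1.} {\it For every quasi-projective complex variety $X$ there
is a homomorphism
$$\tau_y:K_0(\MHM(X))\to\CK_*(X)[y^{-1}]$$
with the following properties.
\sk\nin
{\rm (a)} It commutes with direct images by projective morphisms and with
restrictions to open subsets, and $\tau_y(\M(-1))=-y\,\tau_y(\M)$.
\sk\nin
{\rm (b)} The class $\tau_y(X):=\tau_y(\Q_{h,X})$ of a smooth variety is
$$\tau_y(X)=c_{-y}(TX)\cap[X].\leqno(0.1)$$
{\rm (c)} For every $\M$ we have
$$\theta\,\tau_y(\M)=\DR_y[\M],\qquad\rho\,\tau_y(\M)=c_*(\M).\leqno(0.2)$$
{\rm (d)} For a function $f:X\to\C$, let $i^!:\CK_*(X)\to\CK_{*-1}(f^{-1}(0))$
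be the Gysin morphism defined by $\{0\}\into\C$. Then}
$$\tau_y(\psi_f\M)=i^!\tau_y(\M).\leqno(0.3)$$

The class $\tau_y$ is not determined by its two images in (0.2), even on
classes coming from varieties, see (4.4) below. Theorem~1 also gives an
integral form of the absence of a pole at $y=-1$: the coefficient of
$(1+y)^k$ in the expansion of $\DR_y[\M]$ is represented by sheaves with
support of dimension at most $k$, and its leading term is the image of
$c_k(\M)$.
\sk
Next let $g:\Zc\to T$ be a flat local complete intersection morphism,
where $T$ is a Zariski-open neighborhood of $0$ in $\C^r$ with coordinates
$t_1,\dots,t_r$. Assume that $g$ is smooth over a dense open subset of $T$.
Set $X:=g^{-1}(0)$ and $\Si:={\rm Sing}\,X$. Every global complete
intersection in the sense of [MSS] occurs in this way. The cone $\Phi$ of
the canonical morphism
$\Q_{h,X}\to\psi_{t_r}\cdots\psi_{t_1}\Q_{h,\Zc}$ is supported on $\Si$.
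\ms\nin
{\bf Corollary~1.} {\it The integral Hirzebruch-Milnor class
$\tau_y(\Phi)\in\CK_*(\Si)[y^{-1}]$ satisfies}
$$c_{-y}(T_{\vir}X)\cap[X]-\tau_y(X)=(i_{\Si,X})_*\tau_y(\Phi).\leqno(0.4)$$

Applying $\theta$ and the Todd transformation, we recover formula (0.1) of
[MSS]. Applying $\rho$, we get the formula for the Chern-Milnor class in
the integral Chow group.
\sk
We turn to the second question. Let $K_0(\Var/X)$ be the Grothendieck
group of varieties over $X$, and let $\LL$ be the class of the affine line.
Consider a projective morphism $Z\to X\times\PP^1$ with $Z$ smooth, such that
the fibers $Z_0$ and $Z_\infty$ are reduced divisors with simple normal
crossings. For $c=0,\infty$, let $E^\circ_I$ be the open strata of $Z_c$,
indexed by the non-empty sets $I$ of irreducible components. The motivic
nearby fiber of [DeL] is
$$\psi_c(Z)=\sum_I(1-\LL)^{|I|-1}[E_I^\circ\to X].$$
Let $R(X)\subset K_0(\Var/X)$ be the subgroup generated by all the
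differences $\psi_0(Z)-\psi_\infty(Z)$.
\ms\nin
{\bf Theorem~2.} {\it Sending $[f:W\to X]$ to $\tau_y(f_!\Q_{h,W})$ defines
an isomorphism
$$K_0(\Var/X)/R(X)\simto\CK_*(X),\leqno(0.5)$$
under which $\LL$ acts as $-y=1-\be$.}
\ms
Thus connective $K$-homology is the group of varieties over $X$ up to
cutting, pasting and degeneration. Together with Theorem~1, this attaches
to any mixed Hodge module, of geometric origin or not, a virtual variety
which is well-defined up to degeneration after inverting $\LL$. It also
characterizes the Hirzebruch class without any normalization or
multiplicativity assumption. For the background of such uniqueness
questions, see [Yo].
\ms\nin
{\bf Corollary~2.} {\it Let $\gamma:K_0(\Var/X)\to H^{\rm BM}_m(X,\Q)$ be
homomorphisms, given for all $X$, which commute with projective direct
images and open restrictions, and vanish on $R(X)$. If $m$ is odd, then
$\gamma=0$. If $m=2k$, then $\gamma$ is the component of dimension $k$ of
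$T_{y*}$, followed by a linear form $\Q[y]\to\Q$.}
\ms
The construction of $\tau_y$ also has a consequence which is invisible
over $\Q$. Let $\Sq:\CH_k(X)/2\to\CH_{k-1}(X)/2$ be the first homological
Steenrod operation [Br].
\ms\nin
{\bf Theorem~3.} {\it If $\M$ is a polarizable Hodge module of weight $w$
on $X$, then
$$\Sq\,c_k(\M)=(w+k+1)\,c_{k-1}(\M)\quad\hbox{in}\ \ \CH_{k-1}(X)/2.
\leqno(0.6)$$
Hence, for the Chern classes $c_k(X):=c_k(\Q_{h,X})$ of any variety $X$,}
$$\Sq\,c_k(X)=(k+1)\,c_{k-1}(X)+\sum_j\sum_{w\ {\rm odd}}
c_{k-1}\bigl(\Gr^W_wH^j\Q_{h,X}\bigr).$$

For smooth $X$ this is Wu's formula. For singular $X$ the correction term
is read off from the weight filtration.
\sk
The idea of the construction is as follows. Embed $X$ in a smooth variety
$Y$ of dimension $n$. Then $\Gr^F\M$ is a graded sheaf on $T^*Y$ whose
support has dimension at most $n$. In degrees at least the dimension,
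connective $K$-homology coincides with the Grothendieck group of coherent
sheaves. So $\Gr^F\M$ has a canonical class in connective $K$-homology,
and we intersect it equivariantly with the zero section. The required
identities can then be checked on the characteristic variety, where they
are identities between coherent sheaves.
\sk
The analogous description of MacPherson's class by characteristic cycles
is due to Sabbah [Sab] and Ginsburg [Gi], and its equivariant form is in
[AMSS]. The behavior of $\Gr^F$ under direct images is due to Laumon [La].
The proof of (0.3) refines that of [Sch2] and [MSS], Prop.~3.3.
Theorem~2 uses the double point presentation of Levine and Pandharipande
[LP]. The relation between $\Sq$ and duality which we use for Theorem~3 is
taken from Haution [Ha]. We do not know whether Theorem~2 extends to all
Hodge modules of geometric origin, and our arguments give nothing in
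positive characteristic.
\ms
Section~1 collects what we need about connective $K$-homology. Section~2
attaches classes to graded modules. Theorem~1 and Corollary~1 are proved
in Section~3, Theorem~2 and Corollary~2 in Section~4, and Theorem~3 in
Section~5.
\ms\nin
{\bf Conventions.}
\sk\nin
1. All schemes are quasi-projective over $\C$. A variety may be reducible.
Ambient smooth varieties are equidimensional.
\sk\nin
2. $\MHM(X)$ is the category of algebraic mixed Hodge modules [Sa2], and
$\Q_{h,X}\in D^b\MHM(X)$ is the constant object. The symbol $H^j$ denotes
cohomology in $\MHM(X)$.
\sk\nin
3. We use {\it right} $\Dc$-modules. For $Y$ smooth of dimension $n$, the
module underlying $\Q_{h,Y}[n]$ is $\omega_Y$, with $\Gr^F_p\omega_Y=0$ for
$p\ne-n$. For a graded module $G$ we set $G[k]_p:=G_{p-k}$, so that
$\Gr^F(\M(k))=(\Gr^F\M)[k]$.
\sk\nin
4. The functor $\psi_f$ is normalized as for $\Q$-complexes. Thus
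$\psi_f[-1]$ preserves mixed Hodge modules.

\bs\bs
\centerline{\bf 1. Connective $K$-homology}
\bs\nin
This section recalls the formal properties of $\CK_*$ and fixes a notation
for equivariant classes.
\ms\nin
{\bf 1.1.~Basic properties.}
Let $\Omega_*$ be algebraic cobordism [LM]. We set
$$\CK_*(X):=\Omega_*(X)\otimes_{\Omega_*(pt)}\Z[\be],\qquad
[W]\mapsto\chi(\Oc_W)\be^{\dim W}.$$
This group vanishes in negative degrees and depends only on $X_{\rm red}$.
It inherits from $\Omega_*$ projective direct images, Chern class
operators, homotopy invariance, the projective bundle formula and the
right exact localization sequence. It also inherits the refined Gysin
morphisms $\phi^!$ of local complete intersection morphisms. These are
functorial, commute with each other and with projective direct images, and
satisfy the excess intersection formula, see [LM], Sect.~6.6.

The formal group law is $u+v-\be uv$. For a line bundle $L$, put
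$\ell(L):=1-\be c_1(L^\vee)$. Then $\ell$ is multiplicative, and
$$c_1(L\otimes L')=c_1(L)+\ell(L^\vee)\,c_1(L'),\qquad
\ell(L)\,c_1(L)=-c_1(L^\vee).\leqno(1.1.1)$$

We have $\CK_*(X)/\be=\CH_*(X)$ by [LM], and $\rho$ is the quotient map.
The map $\theta$ sends $[f:W\to X]$, for $W$ smooth, to
$\be^{\dim W}[\R f_*\Oc_W]$. It commutes with projective direct images,
and turns $\ell(L)$ into the tensor product with $L$. It turns the
pull-back by a local complete intersection morphism $\phi$ of relative
dimension $e$ into $\be^e\LL\phi^*$. Our main input is the following
theorem of Dai and Levine [DaL]:
$$\theta:\CK_d(X)\simto K_0(X)\,\be^d\quad\hbox{if}\ \ d\ge\dim X.
\leqno(1.1.2)$$

So a coherent sheaf $\G$ on a smooth variety, with support in a closed
subset $\La$ of dimension at most $d$, has a class
$$[\G]_d\in\CK_d(\La),\qquad\theta[\G]_d=\be^d[\G].$$
This class is additive in $\G$, and $[\G\otimes L]_d=\ell(L)[\G]_d$.
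Its image under $\rho$ is the $d$-dimensional cycle of $\G$.
\ms\nin
{\bf 1.2.~Lemma.} {\it Let $\phi:P'\to P$ be a morphism of smooth varieties,
and put $e:=\dim P'-\dim P$. Let $\G$ be a coherent sheaf on $P$ with support
in a closed subset $\La$ of dimension at most $d$. Then}
$$\theta\bigl(\phi^![\G]_d\bigr)=\be^{d+e}[\LL\phi^*\G]
\quad\hbox{\it in}\ \ K_0(\phi^{-1}\La)\,\be^{d+e}.$$
\nin
{\it Proof.} The assertion is clear for a smooth projection. Factoring
$\phi$ through its graph, we may assume that it is a closed embedding.
By resolution of singularities, $K_0(\La)$ is generated by classes
$[\R g_*\Oc_W]$ with $g:W\to\La$ projective, $W$ smooth and connected of
dimension at most $d$, and such that $W':=W\times_PP'$ is either $W$ or an
effective Cartier divisor (possibly empty). Such a class corresponds to
$\be^{d-\dim W}g_*[W]$ under (1.1.2).

Let $Q$ be the excess bundle on $W'$. Then
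$\phi^![W]=c_{\rm top}(Q)\cap[W']$, and its image by $\theta$ is
$\be^{\dim W+e}\sum_i(-1)^i[\La^iQ^\vee]$. Since
$\La^iQ^\vee={\mathcal T}or_i^{\Oc_P}(\Oc_W,\Oc_{P'})$, the assertion follows
from base change for $\R g_*$.\qed
\ms\nin
{\bf 1.3.~Compatible systems.}
Set $\widehat{\CK}(X):=\prod_k\CK_k(X)$. The element $y=\be-1$ acts
invertibly on this group. Hence $\CK_*(X)[y^{-1}]\subset\widehat{\CK}(X)$.

Let $h:=c_1(\Oc(1))$ on $\PP^N$, and let $pr:X\times\PP^N\to X$ be the
projection. A {\it compatible system} of degree $j$ is a sequence of
classes $\alpha_N\in\CK_{j+N}(X\times\PP^N)$, $N\ge0$, such that
$\alpha_{N-1}$ is the pull-back of $\alpha_N$ to a hyperplane. By the
projective bundle formula,
$$\alpha_N=\sum_{k=0}^Nh^k\,pr^*a_{j+k},$$
with $a_{j+k}\in\CK_{j+k}(X)$ independent of $N$. We call
$\sum_ka_{j+k}\in\widehat{\CK}(X)$ the {\it value} of the system.

Taking values commutes with $\be$, and with direct images, Gysin morphisms
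and Chern classes coming from $X$. It turns $h$ into the identity.
By (1.1.1) it therefore transforms
$$\ell(\Oc(-1))=1-\be h\ \ \hbox{into}\ \ -y,\qquad
c_1(\Oc(-1))\ \ \hbox{into}\ \ y^{-1}.\leqno(1.3.1)$$

\bs\bs
\centerline{\bf 2. Classes of graded modules}
\bs\nin
This section contains the part of the construction which does not involve
Hodge theory.
\ms\nin
{\bf 2.1.~Construction.}
Let $X$ be a closed subvariety of a smooth variety $Y$. Let $V$ be a locally
free sheaf of rank $r$ on $Y$, and put $S:=\Sym\,V$, $E:={\rm Spec}_YS$.
We call a coherent graded $S$-module $G$ {\it small} if its support
$\La\subset E$ lies over $X$ and has dimension at most $r$.

Over $Y\times\PP^N$, set
$$E_N:={\rm Spec}\,\Sym\bigl(V\boxtimes\Oc(1)\bigr),\qquad
G_N:=\bigoplus_pG_p\boxtimes\Oc(p).$$
Over an open subset $U\subset\PP^N$ on which $\Oc(1)$ is trivial, $G_N$ is the
pull-back of $G$ to $E\times U$. So its support $\La_N$ has dimension at most
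$r+N$. Let $0$ denote the zero section of $E_N$, and define
$$e_N(G):=0^![G_N]_{r+N}\in\CK_N(X\times\PP^N).$$
Lemma~(1.2) and (1.1.2) show that $[G_N]_{r+N}$ pulls back to
$[G_{N-1}]_{r+N-1}$ over a hyperplane. Hence the $e_N(G)$ form a compatible
system of degree $0$. We denote its value by
$$e(G)=\sum_ke_k'(G),\qquad e'_k(G)\in\CK_k(X).$$
It is additive in $G$ and compatible with open restrictions.
Since $G[1]_N=G_N\otimes\Oc(1)$, (1.3.1) gives
$$e(G[1])=(-y)^{-1}e(G).\leqno(2.1.1)$$
\nin
{\bf 2.2.~Proposition.} {\it Let $G$ be small, and let $a_p\in K_0(X)$ be the
class of the part of degree $p$ of $G\otimes^{\LL}_S\Oc_Y$. Then
$e(G)\in\CK_*(X)[y^{-1}]$, and}
$$\theta\,e(G)=\sum_pa_p(-y)^{-p}.$$
\nin
{\it Proof.} Only finitely many $a_p$ are nonzero. Write
$\theta\,e'_k(G)=\be^kb_k$ with $b_k\in K_0(X)$. We have
$\theta\circ h=\be^{-1}(1-[\Oc(-1)])\,\theta$. So Lemma~(1.2) gives
$$\sum_{k=0}^Nb_k\boxtimes\bigl(1-[\Oc(-1)]\bigr)^k=
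\sum_pa_p\boxtimes[\Oc(p)]\quad\hbox{in}\ \ K_0(X\times\PP^N).$$
This group is $K_0(X)[u]/(u^{N+1})$ with $u=1-[\Oc(-1)]$. Letting $N$ grow, we
obtain
$$\sum_kb_k\be^k=\sum_pa_p(1-\be)^{-p}\quad\hbox{in}\ \ K_0(X)[[\be]].$$
Choose $m\ge0$ such that $a_p=0$ for $p>m$. Then $\theta(y^me(G))$ is a
polynomial in $\be$. By (1.1.2), $y^me(G)$ has only finitely many nonzero
components.\qed
\ms\nin
{\bf 2.3.~Proposition.} {\it Let $(X',Y',V')$ be a second triple as in $(2.1)$,
with $S'$, $E'$, $r'$ defined in the same way. Let $f:Y\to Y'$ be a morphism
inducing a proper morphism $X\to X'$. Let $V\to f^*V'$ be a morphism of
sheaves, and consider the associated diagram
$$E\buildrel{\phi}\over\longleftarrow Y\times_{Y'}E'
\buildrel{p}\over\longrightarrow E'.$$
Let $G$ be a small $S$-module with support $\La$, and assume that
$\La':=p(\phi^{-1}\La)$ has dimension at most $r'$. Then}
$$f_*e(G)=\sum_j(-1)^j\,e\bigl(\Hc^j\R f_*(G\otimes^{\LL}_Sf^*S')\bigr).$$
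\nin
{\it Proof.} We use the same letters for the induced maps over $\PP^N$.
The zero section of $E_N$ is the composition of $\phi$ with the zero section
of $Y\times_{Y'}E'_N$. The latter is the base change by $p$ of the zero
section of $E'_N$, without excess. Hence
$$f_*e_N(G)=0^!\,p_*\phi^![G_N]_{r+N}.$$
The class $p_*\phi^![G_N]_{r+N}$ lies in $\CK_{r'+N}(\La'_N)$, and
$\dim\La'_N\le r'+N$. By (1.1.2) it is determined by its image under
$\theta$. By Lemma~(1.2) this image is
$\be^{r'+N}[\R p_*\LL\phi^*G_N]$. The assertion follows, because the functor
$G\mapsto G_N$ commutes with $\LL\phi^*$ and $\R p_*$.\qed
\ms\nin
{\bf 2.4.~Proposition.} {\it Let $t$ be the coordinate of $\C$, let
$X\subset Y\times\C$ be closed, and put $X_0:=X\cap\{t=0\}$. Let $V$ be
locally free of rank $r$ on $Y$. On $Y\times\C$, let $V^+$ be the direct sum
of the pull-back of $V$ and a trivial line bundle with generator $s$.
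Let $G$ be a small $\Sym\,V^+$-module. Assume that $t$ is injective on $G$
and that $s$ is nilpotent on $G/tG$. Then $G/tG$ is a small
$\Sym\,V$-module, and}
$$i^!e(G)=y^{-1}e(G/tG)\quad\hbox{\it in}\ \ \CK_*(X_0)[y^{-1}].$$
\nin
{\it Proof.} Let $\La$ be the support of $G$. None of its irreducible
components lies in $\{t=0\}$. So the support $\La_0$ of $G/tG$ has dimension
at most $r$. It is contained in $\{t=s=0\}=E$. This proves the first
assertion.

By Lemma~(1.2) and (1.1.2), we have
$$i^![G_N]_{r+1+N}=[(G/tG)_N]_{r+N}\quad\hbox{in}\ \ \CK_{r+N}(\La_{0,N}).$$
Filtering $G/tG$ by the images of the powers of $s$, we see that the
right-hand side is the same whether we view $G/tG$ as a module over
$\Sym\,V^+$ or over $\Sym\,V$.

Let $E^+_N$ be the vector bundle over $Y\times\{0\}\times\PP^N$ defined by
$V^+$. Its zero section factors through the subbundle $E_N=\{s=0\}$, whose
normal bundle is $\Oc(-1)$. Since $\La_{0,N}\subset E_N$, the excess
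intersection formula gives
$$i^!e_N(G)=c_1(\Oc(-1))\,e_N(G/tG).$$
Now take values and use (1.3.1).\qed

\bs\bs
\centerline{\bf 3. Proof of Theorem~1}
\bs\nin
We now apply Section~2 to the graded modules of mixed Hodge modules.
\ms\nin
{\bf 3.1.~Definition and direct images.}
Choose a closed embedding of $X$ into a smooth variety $Y$ of dimension $n$,
and take $V=TY$, so that $S=\Gr^F\Dc_Y$ and $E=T^*Y$. Let $(M,F)$ be the
filtered $\Dc_Y$-module underlying $\M\in\MHM(X)$. It is holonomic, so
$\Gr^FM$ is small. We define
$$\tau_y(\M):=e(\Gr^FM)\in\CK_*(X)[y^{-1}].$$
Morphisms of mixed Hodge modules are strict for $F$. So $\tau_y$ is defined
on the Grothendieck group. The formula for the Tate twist is (2.1.1).

Let $f:Y\to Y'$ induce a projective morphism $X\to X'$. The graded complex of
the filtered direct image of $(M,F)$ is
$\R f_*(\Gr^FM\otimes^{\LL}_Sf^*S')$, see [La]. By Saito's theorem ([Sa1],
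Th.~1 and [Sa2], Th.~2.14), the filtered direct image is strict, and its
cohomology modules underlie the $H^jf_*\M$. Therefore
$$\Hc^j\R f_*(\Gr^FM\otimes^{\LL}_Sf^*S')=\Gr^FH^jf_*\M.$$
The characteristic variety $\La$ of $M$ is conic and isotropic. Hence so is
$\La'=p(\phi^{-1}\La)$, see [KS], Prop.~8.3.11, and $\dim\La'\le\dim Y'$.
So Proposition~(2.3) applies, and gives
$$f_*\tau_y(\M)=\tau_y(f_*\M).$$

Given two embeddings of $X$, into $Y_1$ and $Y_2$, we apply this to the
diagonal embedding of $X$ into $Y_1\times Y_2$ and to the two projections.
This shows that $\tau_y$ does not depend on the embedding. Any projective
morphism $X\to X'$ is induced by a projection $Y\times Y'\to Y'$. So
assertion (a) is proved.
\ms\nin
{\bf 3.2.~The smooth case.}
Take $X=Y$ and $\M=\Q_{h,Y}[n]$. Then $\Gr^FM$ is $\omega_Y$, placed in degree
$-n$ on the zero section. Let $L_1,\dots,L_n$ be the formal line bundles
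splitting $TY$, and put $L_i':=L_i^\vee\boxtimes\Oc(-1)$. The $L'_i$ split
$E_N$, and their product is $(\Gr^FM)_N$. The self-intersection formula and
(1.1.1) give
$$\aligned e_N(\Gr^FM)&=\prod_i\ell(L'_i)\,c_1(L'_i)\cap[Y\times\PP^N]\\
&=(-1)^n\prod_i\bigl(h+(1-\be h)\,c_1(L_i)\bigr)\cap[Y\times\PP^N].
\endaligned$$
The value of this system is $(-1)^n\prod_i(1-y\,c_1(L_i))\cap[Y]$.
This proves (b).
\ms\nin
{\bf 3.3.~The two specializations.}
The complex $\Gr^F\DR(M)$ is the Koszul complex computing
$\Gr^FM\otimes^{\LL}_S\Oc_Y$. So the first equality in (0.2) is
Proposition~(2.2).

The class $\rho\,\tau_y(\M)$ depends only on the cycles of the sheaves
$(\Gr^FM)_N$, hence only on the characteristic cycle of $M$. By Kashiwara's
index theorem ([KS], Ch.~IX), this cycle is determined by the constructible
function of $\M$. Every constructible function is an integral combination
of the functions of complexes $f_*\Q_{h,W}$, with $W$ smooth and $f:W\to X$
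projective. For such a complex, (a) and (b) give
$$\rho\,\tau_y(f_*\Q_{h,W})=f_*(c(TW)\cap[W]),$$
which is MacPherson's class. This proves (c).
\ms\nin
{\bf 3.4.~Nearby cycles.}
Using the graph of $f$, we embed $X$ into $Y\times\C$ so that $f=t$.
Let $(M,F)$ underlie $\M$ on $Y\times\C$. Let $V_\bullet M$ be the increasing
Kashiwara-Malgrange filtration along $t=0$, for which $t\partial_t-\alpha$ is
nilpotent on $\Gr^V_\alpha M$. We need two facts from [Sa1], (3.2.1.2) and
(5.1.3.3). First, the maps
$$t:F_pV_\alpha M\to F_pV_{\alpha-1}M\quad(\alpha<0)\leqno(3.4.1)$$
are bijective. Second,
$$\Gr^F(\psi_t\M[-1])=\bigoplus_{-1\le\alpha<0}(\Gr^F\Gr^V_\alpha M)[1].
\leqno(3.4.2)$$

Set $G:=\Gr^FV_{<0}M$. It is a graded module over $\Sym\,V^+$, where $V^+$ is
generated by $TY$ and by the symbol $s$ of $t\partial_t$. Over $t\ne0$, the
sheaf $V^+$ is the tangent sheaf and $G=\Gr^FM$. By (3.4.1), $t$ is
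injective on $G$, and
$$G/tG=\Gr^F(V_{<0}M/V_{<-1}M).$$
So $G/tG$ has a finite filtration whose quotients are the modules
$\Gr^F\Gr^V_\alpha M$ with $-1\le\alpha<0$. These are coherent over $\Sym\,TY$,
and $s$ is nilpotent on them.

The module $G$ is coherent. Indeed, choose a coherent graded submodule $G'$
which equals $G$ over $t\ne0$ and surjects onto $G/tG$. Each graded piece of
$G/G'$ is a coherent $\Oc$-module supported on $t=0$, and $t$ acts
surjectively on it. So it vanishes. Since $t$ is injective, the support of
$G$ is the closure of its part over $t\ne0$. Hence $G$ is small.

The classes $e(G)$ and $\tau_y(\M)$ agree on $X\setminus X_0$. By the
localization sequence, their difference comes from $X_0$. It is therefore
killed by $i^!$, since the normal bundle of $0$ in $\C$ is trivial.
Proposition~(2.4), (3.4.2) and (2.1.1) now give
$$i^!\tau_y(\M)=i^!e(G)=y^{-1}e(G/tG)=-\tau_y(\psi_t\M[-1])=
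\tau_y(\psi_t\M).$$
This is (d), and Theorem~1 is proved.\qed
\ms\nin
{\bf 3.5.~Proof of Corollary~1.}
Let $T_g$ be the virtual relative tangent bundle, and set
$$\xi:=\tau_y(\Q_{h,\Zc})-c_{-y}(T_g)\cap[\Zc].$$
By (0.1), $\xi$ vanishes over a dense open subset of $T$. So it comes from
the part of $\Zc$ over $\{P=0\}$, for a nonzero polynomial $P$.

Let $i_j^!$ be the Gysin morphism for $t_j=0$. We claim that
$i_r^!\cdots i_1^!\xi=0$. Write $P=t_1^aP'$ with $P'$ prime to $t_1$. Then
$\xi$ is the sum of a class supported over $\{t_1=0\}$ and a class supported
over $\{P'=0\}$. The first is killed by $i_1^!$. The second is sent to a class
supported over the zero set of the nonzero polynomial $P'(0,t_2,\dots,t_r)$.
The claim follows by induction on $r$.

Since $g$ is flat, $i_r^!\cdots i_1^![\Zc]=[X]$, and $T_g$ restricts to
$T_{\vir}X$. Applying (0.3) $r$ times, we get
$$\tau_y(\psi_{t_r}\cdots\psi_{t_1}\Q_{h,\Zc})=c_{-y}(T_{\vir}X)\cap[X].$$
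Subtracting $\tau_y(X)$ gives (0.4).\qed

\bs\bs
\centerline{\bf 4. The universal property}
\bs\nin
Here we prove Theorem~2 and Corollary~2, and show that $\tau_y$ is finer than
its two specializations. We put $\Hc(X):=K_0(\Var/X)/R(X)$. This is a module
over $K_0(\Var)$, since $R(X)$ is stable under products with smooth
projective varieties.
\ms\nin
{\bf 4.1.~Lemma.} {\it The class $\tau_y$ induces a homomorphism
$\Hc(X)\to\CK_*(X)$, under which $\LL$ acts as $-y$.}
\ms\nin
{\it Proof.} The map $[f:W\to X]\mapsto[f_!\Q_{h,W}]$ is a homomorphism from
$K_0(\Var/X)$ to $K_0(\MHM(X))$, and turns $\LL$ into the Tate twist $(-1)$.
The group $K_0(\Var/X)$ is generated by smooth varieties which are projective
over $X$. So $\tau_y$ takes values in $\CK_*(X)$ on it, by (0.1).

Let $g:Z\to X\times\PP^1$ be as in the definition of $R(X)$, and let
$c\in\{0,\infty\}$. On a stratum $E_I^\circ$ of $Z_c$, the $i$-th cohomology
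sheaf of the nearby cycle complex of $\Q_{h,Z}$ is a sum of
$\binom{|I|-1}{i}$ copies of $\Q(-i)$, see [MSS], (5.3) and (5.7).
Nearby cycles commute with $g_*$. So (0.3) gives
$$\tau_y(\psi_c(Z))=i_c^!\,\tau_y(g_*\Q_{h,Z}).$$
By the projective bundle formula, $i_c^!:\CK_*(X\times\PP^1)\to\CK_{*-1}(X)$
does not depend on $c$.\qed
\ms\nin
{\bf 4.2.~Proof of Theorem~2.}
By [LP], Th.~1, the group $\Omega_*(X)$ is generated by the smooth varieties
which are projective over $X$, subject to the double point relations
$$[Z_\infty]=[A]+[B]-[\PP(\Oc_D\oplus N_{D/A})].$$
Here $Z\to X\times\PP^1$ is projective, $Z$ and $Z_\infty$ are smooth, and $Z_0$
is the union of two smooth divisors $A$, $B$ meeting transversally along $D$.
In $K_0(\Var/X)$, the right-hand side equals
$$[A\setminus D]+[B\setminus D]+(1-\LL)[D]=\psi_0(Z).$$
So we obtain a surjection
$$\kappa:\Omega_*(X)[y]\to\Hc(X),\qquad y\mapsto-\LL.$$

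Let $J$ be the kernel of the genus $\chi_y:\Omega_*(pt)[y]\to\Z[y]$. The ring
$\Omega_*(pt)$ is generated by projective spaces and Milnor hypersurfaces.
For each such variety $W$, the class of $W$ in $K_0(\Var)$ is the polynomial
$\chi_y(W)$ evaluated at $y=-\LL$. Hence $\kappa$ vanishes on
$J\,\Omega_*(X)[y]$.

Let $\varepsilon:\Omega_*(X)[y]\to\CK_*(X)$ be the natural surjection, with
$y\mapsto\be-1$. By the definition of $\CK_*$, its kernel is
$J'\,\Omega_*(X)[y]$, where $J'$ is its kernel for $X=pt$.

Twisting $\Omega_*[y]$ by the multiplicative class $c_{-y}$ (see [LM], 7.4.2)
gives a $\Z[y]$-linear endomorphism $\sigma$ of $\Omega_*(X)[y]$ with
$$\sigma[f:W\to X]=f_*\bigl(c_{-y}(TW)\cap[W]\bigr).$$
It is multiplicative for external products. It is bijective, because
$\sigma-{\rm id}$ strictly lowers the degree in $\Omega_*(X)$.
By Theorem~1, (a) and (b), we have
$$\tau_y\circ\kappa=\varepsilon\circ\sigma.$$

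For $X=pt$, the map $\theta$ is injective. So (0.2) shows that
$\varepsilon\circ\sigma=\chi_y$ in this case, that is, $\sigma(J)=J'$.
For arbitrary $X$, it follows that $\varepsilon\circ\sigma$ is surjective with
kernel $J\,\Omega_*(X)[y]$. Thus the composition
$$\Omega_*(X)[y]/J\,\Omega_*(X)[y]\buildrel{\kappa}\over\longrightarrow\Hc(X)
\buildrel{\tau_y}\over\longrightarrow\CK_*(X)$$
is bijective. Since the first map is surjective, both maps are bijective.\qed
\ms\nin
{\bf 4.3.~Proof of Corollary~2.}
Apply $\theta$, then the Todd transformation, and divide the component of
dimension $j$ by $\be^j$. This defines a homomorphism of graded
$\Q[\be]$-modules
$$\CK_*(X)_\Q\to\CH_*(X)_\Q[\be],$$
which sends $\tau_y$ to $T_{y*}$ by (0.2). It is the identity modulo $\be$,
hence surjective. The module $\Omega_*(X)_\Q$ is free over $\Omega_*(pt)_\Q$ by
[LM], Th.~4.5.1. So $\CK_*(X)_\Q$ has no $\be$-torsion. Then $\theta_\Q$ is
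injective by (1.1.2), and our homomorphism is bijective.

By Theorem~2, it remains to prove the following. Let
$\gamma':\CH_k(X)\to H^{\rm BM}_m(X,\Q)$ commute with projective direct images
and open restrictions. Then $\gamma'=0$ if $m\ne2k$, and $\gamma'$ is a constant
multiple of the cycle map if $m=2k$.

The squaring map of $\PP^k$ has degree $2^k$, and acts on $H_{2j}(\PP^k)$ by
$2^j$. So $\gamma'[\PP^k]=a[\PP^k]$ for some $a\in\Q$, with $a=0$ unless $m=2k$.
Let $W$ be an irreducible projective variety of dimension $k$. Choose a
finite surjection $W'\to W$ such that $W'$ is normal and Galois over $\PP^k$.
The class $\gamma'[W']$ is Galois invariant, and the invariant part of
$H_*(W',\Q)$ maps isomorphically onto $H_*(\PP^k,\Q)$. Hence
$\gamma'[W']=a[W']$, and so $\gamma'[W]=a[W]$. The general case follows by
open restriction and direct image.\qed
\ms\nin
{\bf 4.4.~Example.}
Let $U$ be the complement of the zero section in the line bundle $\Oc(3)$
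over $\PP^3$, and let $X:=U\times U$. The localization sequence and homotopy
invariance give
$$\CK_*(X)=\Z[\be][u,v]/\bigl(u^4,v^4,[3](u),[3](v)\bigr),$$
where $[3](u)=3u(1-\be u)+\be^2u^3$. Put
$$\xi:=\be uv\bigl(u^2(1-\be v)-v^2(1-\be u)\bigr).$$
Clearly $\rho(\xi)=0$. Also $\theta(\xi)=0$, because
$$\be\xi=v(1-\be v)[3](u)-u(1-\be u)[3](v)=0.$$
On the other hand, the quotient of $\CK_*(X)$ by $(3,\be^2)$ is
${\mathbf F}_3[\be,u,v]/(\be^2,u^4,v^4)$, and there $\xi$ becomes
$\be(u^3v-uv^3)\ne0$. By Theorem~2, $\xi$ is the class $\tau_y$ of a virtual
variety over $X$. Its motivic Chern class and its integral MacPherson class
both vanish, but its class $\tau_y$ does not.

\bs\bs
\centerline{\bf 5. A Wu formula}
\bs\nin
This section proves Theorem~3. We use only the following description of the
Steenrod operation: if $f:W\to X$ is projective and $W$ is smooth, then
$$\Sq(f_*[W])=f_*\bigl(c_1(TW)\cap[W]\bigr)\quad\hbox{modulo}\ 2.$$
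In particular, $\Sq$ commutes with projective direct images and is a
derivation for external products. For a smooth morphism $\pi$, it satisfies
$\Sq\,\pi^*=\pi^*\Sq+c_1(T_\pi)\,\pi^*$.
\ms\nin
{\bf 5.1.~Lemma} (cf.~[Ha]). {\it Let $\G$ be a Cohen-Macaulay sheaf of pure
dimension $d$ and codimension $c$ on a smooth variety $P$, with support $\La$
and cycle $\cyc\,\G$. Assume that $\Ext^c(\G,\omega_P)\cong\G\otimes L$ for a
line bundle $L$. Then}
$$\Sq(\cyc\,\G)=c_1(L)\cap\cyc\,\G\quad\hbox{\it in}\ \ \CH_{d-1}(\La)/2.$$
\nin
{\it Proof.} Let $F_\bullet$ be the filtration of $K_0(\La)$ by the dimension of
the support. The natural map $\CH_{d-1}(\La)\to F_{d-1}/F_{d-2}$ is bijective,
since no higher differential of Quillen's spectral sequence reaches
codimension one, see [Qu], Sect.~7.5.

Write $\cyc\,\G=\sum_im_i[\La_i]$, and choose resolutions $\nu_i:W_i\to\La_i$.
Then
$$[\G]=\sum_im_i[\R\nu_{i*}\Oc_{W_i}]+\delta,\qquad\delta\in F_{d-1}.$$
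Let $D$ be Grothendieck duality on $K_0(\La)$, multiplied by $(-1)^d$.
It sends $[\R\nu_{i*}\Oc_{W_i}]$ to $[\R\nu_{i*}\omega_{W_i}]$. It preserves
$F_\bullet$ and acts as $-1$ on $F_{d-1}/F_{d-2}$. By hypothesis,
$D[\G]=[\G\otimes L]$. Computing $D[\G]-[\G]$ in $F_{d-1}/F_{d-2}$ in two ways,
we find
$$c_1(L)\cap\cyc\,\G=\sum_im_i\,\nu_{i*}\bigl(c_1(\omega_{W_i})\cap[W_i]\bigr)
-2\delta.$$
The assertion is the reduction of this equality modulo $2$.\qed
\ms\nin
{\bf 5.2.~Proof of Theorem~3.}
We keep the notation of (3.1), and put $G:=\Gr^FM$. By [Sa1], Lemma~5.1.13,
the module $G$ is Cohen-Macaulay, and the filtered dual of $(M,F)$ is strict.
Hence
$$\Gr^F\D\M\cong\Ext^n_S(G,\omega_Y\otimes S).$$
The sign change $-1$ on $TY$ which occurs here does not affect the
isomorphism class of a graded module. The grading is the one for which
$\D(\Q_{h,Y}[n])=\Q_{h,Y}(n)[n]$.

A polarization gives $\D\M\cong\M(w)$, so the above module is $G[w]$.
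The canonical bundle of $E_N$ is the pull-back of $\Oc(n-N-1)$. Therefore
$$\Ext^n(G_N,\omega_{E_N})\cong
G_N\otimes\bigl(\omega_Y^{-1}\boxtimes\Oc(w+n-N-1)\bigr).$$
By Lemma~(5.1), we have modulo $2$
$$\Sq(\cyc\,G_N)=\bigl(c_1(TY)+(w+n+N+1)h\bigr)\cap\cyc\,G_N.\leqno(5.2.1)$$

Let $\pi$ be the projection to $X\times\PP^N$ of the restriction of $E_N$.
The pull-back $\pi^*$ is bijective on Chow groups, and its inverse is the
Gysin morphism of the zero section. So the image of $\cyc\,G_N$ in the Chow
group of this restriction is $\pi^*a$, where, by (0.2),
$$a=\rho\,e_N(G)=\sum_{k=0}^Nc_k(\M)\times[\PP^{N-k}].$$
We have $c_1(T_\pi)=c_1(TY)+nh$ modulo $2$. So (5.2.1) becomes
$$\Sq\,a=(w+N+1)\,h\cap a.$$
Now $\Sq[\PP^j]=(j+1)[\PP^{j-1}]$. Comparing the coefficients of $[\PP^{N-k}]$
for $N\ge k$, we get
$$\Sq\,c_k(\M)+(N-k+2)\,c_{k-1}(\M)=(w+N+1)\,c_{k-1}(\M).$$
This is (0.6). The second formula of Theorem~3 follows by summing (0.6) over
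the pure modules $\Gr^W_wH^j\Q_{h,X}$.\qed

\bs\bs
\end{document}
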